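# Critical doping and gap threshold in the doped holographic fermionic system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fermions with a pseudoscalar Yukawa coupling on the fully backreacted black branes of a two-current model. Earlier numerical work at one temperature found that doping raises the coupling $\eta_c$ needed to open a gap. We prove three results about this competition. First, the density of states at the Fermi level decays as $e^{-2\eta\ell}$, up to a power of the coupling $\eta$, where $\ell$ is the integral of the scalar hair over proper distance. Second, there is a sharp critical doping $\chi_c=(12+\sqrt{815})/11$. Nodeless hair exists below it, and at or above it there is none at any temperature or amplitude. Third, at fixed ratio of charge densities the hairy branes extend to arbitrarily low temperature. There the leading behavior of $\eta_c$ is an explicit algebraic function of that ratio. It increases strictly above the ratio $\sqrt{10}-3$ and decreases below it.

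## I. Introduction

Holography turns questions about strongly coupled matter into problems of classical gravity [1]. Probe fermions on a charged black brane, for example, give the spectral functions of non-Fermi liquids [2,3].

Doping can be represented by a second conserved current. Kiritsis and Li [4] used the ratio of the two charge densities as a control parameter and built temperature-doping phase diagrams from it.

Non-minimal couplings can open a gap in the fermionic spectrum. Two examples are the dipole coupling [5] and the pseudoscalar Yukawa coupling [6]. Huang, Fu, Zhang, Zhou and Wu [7] combined the latter with a two-current model. They defined $\eta_c$ as the coupling at which the density of states (DOS) at the Fermi level falls below $10^{-3}$. At one temperature, they found numerically that $\eta_c$ grows from $2.62$ to $6.73$ as the ratio $\chi$ of chemical potentials grows from $0.4$ to $2$. They left an analytical explanation open.

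Related analytical work uses low-frequency matching [3,8] or probe order parameters in pure AdS [9]. Recent studies of gap thresholds [10] and of two-current fermionic spectra [11] are numerical.

On the gravity side, violation of the $AdS_2$ Breitenlohner–Freedman (BF) bound is the usual criterion for a linear instability [4,12]. It does not exclude hair of finite amplitude when the bound holds. The no-hair theorem of [13] assumes minimal coupling and a nonnegative potential at the horizon, so it does not apply here. Zheng [14] rigorously constructed minimally coupled hair of small amplitude.

In this paper we treat the model of [7] with full backreaction and arbitrary scalar amplitude.

- Theorem 1 bounds the DOS from both sides and expresses $\eta_c$ through one background integral.
- Theorem 2 shows that the BF threshold is the exact nonlinear critical doping.
- Theorem 3 constructs hairy branes at all low temperatures and determines how $\eta_c$ depends on doping there.

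Section II sets up the background and the Dirac equation. Section III contains the theorems and their proofs. Section IV discusses their scope.

## II. Holographic framework

### A. Background geometry

With unit AdS radius and scalar dimension $\Delta=2$, the Lagrangian of [7] is

$$\mathcal L=R+6-\tfrac14Z_{IJ}F^I_{\mu\nu}F^{J\mu\nu}-\tfrac12(\nabla\Phi)^2+\Phi^2,$$

$$Z=1+yM,\qquad y=\tfrac12\Phi^2,\qquad M=\begin{pmatrix}\alpha&\gamma\\ \gamma&\beta\end{pmatrix},\tag{1}$$

where $F^I=(dA,dB)$. We assume that the eigenvalues of $M$ satisfy $\lambda_+>0$ and $\lambda_-\le-1/8$. The choice $(\alpha,\beta,\gamma)=(5,-1,1)$ of [7] gives $\lambda_\pm=2\pm\sqrt{10}$. We consider only solutions with $Z>0$, so that neither gauge field is a ghost. In particular $\Phi^2<16$.

We write the metric as $-n^2dt^2+ds^2+r^2d\vec X^2$. Here $s$ is the proper distance from the horizon, and a dot denotes $d/ds$. Let $\rho=(\rho_A,\rho_B)$ be the charge densities. The Maxwell equations give the chemical potentials

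$$\mu=(\mu_A,\mu_B)=\int Z^{-1}\rho\,d\sigma,\qquad d\sigma=\frac{n\,ds}{r^2}.\tag{2}$$

The doping is measured by $\chi=\mu_B/\mu_A$ in [7] and by $x=\rho_B/\rho_A$ in [4]. The two agree when $\Phi=0$.

Let $\rho_\pm$ and $\mu_\pm$ be the components in the eigenbasis of $M$, and define

$$a=\frac{\dot n}{n},\quad b=\frac{\dot r}{r},\quad K=a+2b,\quad v=nr^2,\quad \tau=\tfrac14\dot\Phi^2,$$

$$W(y)=\sum_\pm\frac{\rho_\pm^2}{1+\lambda_\pm y},\qquad E=\frac{W}{4r^4}.$$

As a sum of log-convex functions, $W$ is log-convex. Hence both $W'$ and $W'/W$ are nondecreasing. The remaining field equations are

$$\dot a+aK=3+y+E,\qquad \dot b+bK=3+y-E,\tag{3}$$

$$b(2K-3b)=3+y+\tau-E,\tag{4}$$

$$\ddot\Phi+K\dot\Phi=m_{\rm eff}^2\Phi,\qquad m_{\rm eff}^2=-2+\frac{W'}{2r^4}.\tag{5}$$

At the horizon $r=r_h$, $\Phi=\Phi_h$, $n\simeq2\pi Ts$ with $T>0$, and $b=\dot\Phi=0$. At infinity $b\to1$, $n/r\to1$ and $\Phi=\phi_0/r+\phi_1/r^2+\cdots$. As in [7], the source $\phi_0$ is set to zero. A *hairy brane* will mean such a solution with $\Phi>0$ everywhere.

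Equations (3) and (4) imply

$$\dot K=9+3y-E-K^2,\qquad \dot b=b(a-b)-\tau,\qquad \frac{d}{ds}\big[v(a-b)\big]=2Ev.\tag{6}$$

By the second equation, $\dot r/n$ is nonincreasing with limit $1$, so $b>0$. By the third, $v(a-b)\ge2\pi Tr_h^2$. Thus

$$K>3b>0\qquad(s>0).\tag{7}$$

We also need the dependence on the data $(r_h,\Phi_h,\rho)$. Near the horizon the solution follows by contraction from the integral form of the equations for $\ddot v$, $vb$ and $v\dot\Phi$. The $AdS_4$ fixed point $(\Phi,\dot\Phi,1/r,b,K)=(0,0,0,1,3)$ is attracting, with rates $1,2,1,3,6$. Hence the set $\mathcal O$ of data whose solutions reach it, with any $\phi_0$, is open. The convergence is exponential and locally uniform, also for slightly complex data. Therefore $T$, $\mu$ and

$$F=\phi_0/\Phi_h$$

are real-analytic on $\mathcal O$, including at $\Phi_h=0$.

### B. Dirac equation

We take a massless fermion of arbitrary charge $q$ under $A$, with Yukawa coupling $\eta\ge0$ (called $\eta_2$ in [7]). For the two-component vectors $\mathcal A,\mathcal B$ of [7], the Dirac equation reads

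$$\dot{\mathcal A}=(w-\mathcal M)\mathcal B,\qquad \dot{\mathcal B}=-(w+\mathcal M)\mathcal A,$$

$$w=\frac{\omega+qA_t}{n},\qquad \mathcal M=\frac kr\sigma^3+\eta\Phi\,\sigma^2.$$

The ingoing condition is $\mathcal A-i\mathcal B\to0$ at the horizon. The Green function is defined by $\mathcal A=G\mathcal B$ at infinity.

Set $\mathcal A-i\mathcal B=i\mathcal R(\mathcal A+i\mathcal B)$. This gives a version of the flow equation of [2]:

$$\dot{\mathcal R}=\mathcal M+2iw\mathcal R-\mathcal R\mathcal M\mathcal R,\qquad G=i(1-i\mathcal R)^{-1}(1+i\mathcal R)\big|_{s=\infty}.$$

A constant unitary transformation makes $\mathcal M$ off-diagonal, with entries $z_\pm=k/r\pm i\eta\Phi$. Then $\mathcal R$ is also off-diagonal. Its entries obey two decoupled Riccati equations of Zakharov–Shabat type,

$$\dot R_\pm=z_\pm+2iwR_\pm-\bar z_\pm R_\pm^2,\qquad R_\pm(0)=0.\tag{8}$$

The spectral function and the DOS are

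$$A(\omega,k)=\operatorname{Im}\operatorname{Tr}G=2\,\frac{1-|R_+R_-|^2}{|1+R_+R_-|^2}\bigg|_{s=\infty},\qquad \mathcal N(\omega)=\int_{\mathbb R}A\,dk.\tag{9}$$

For a threshold $\epsilon$, the critical coupling is $\eta_c=\inf\{\eta\ge0:\mathcal N(0)<\epsilon\}$.

## III. Analytical results

### A. Density of states and critical coupling

Define

$$\ell=\int_0^\infty\Phi\,ds,\qquad L=\int_0^\infty\frac{ds}{r},\qquad S(k)=\int_0^\infty\sqrt{k^2/r^2+\eta^2\Phi^2}\;ds.$$

The WKB approximation interprets spectral weight as a tunnelling probability [15]. Here that picture can be made into bounds that are uniform in momentum.

**Theorem 1.** *On any hairy brane, for all real $\omega,k,q$ and all $\eta\ge0$,*

$$A(\omega,k)\ge\frac{2}{\cosh2S(k)},\qquad \mathcal N(\omega)\ge\frac2L\,e^{-2\eta\ell}.\tag{10}$$

*For sufficiently large $\eta$, with $C$ independent of $\eta$ and $k$,*

$$A(0,k)\le Ce^{-2S(k)},\qquad \mathcal N(0)\le C\sqrt\eta\,e^{-2\eta\ell}.\tag{11}$$

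*Consequently*

$$\ln\frac{2}{\epsilon L}\;\le\;2\ell\,\eta_c\;\le\;\ln\frac1\epsilon+\frac12\ln\ln\frac1\epsilon+O(1),\tag{12}$$

*where the lower bound holds for every $\epsilon$ and the upper bound as $\epsilon\to0$.*

*Proof.* Write $|z|=|z_\pm|$. Equation (8) gives $d|R_\pm|/ds\le|z|(1-|R_\pm|^2)$, so $|R_\pm|\le\tanh S$. Then (9) yields

$$A\ge2\,\frac{1-|R_+R_-|}{1+|R_+R_-|}\ge\frac{2}{\cosh 2S}.$$

Integrating with $S\le\eta\ell+|k|L$ proves (10).

For the upper bound set $\omega=0$. Then $w$ is continuous on $[0,\infty)$ and integrable. Since $A$ is even in $k$, take $k\ge0$. Write

$$z_\pm=|z|e^{\pm i\varphi},\quad \varphi\in(0,\pi/2],\qquad R_\pm=\tanh\varrho_\pm\,e^{i(\delta_\pm\pm\varphi)}.$$

Equation (8) becomes

$$\dot\varrho_\pm=|z|\cos\delta_\pm,\qquad \dot\delta_\pm=2w\mp\dot\varphi-2|z|\coth(2\varrho_\pm)\sin\delta_\pm,\tag{13}$$

with $\delta_\pm(0)=0$ and $\dot\varphi=\sin\varphi\cos\varphi\;\partial_s\ln(r\Phi)$.

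Choose $s_*$ so that $r\Phi$ decreases beyond $s_*$ and $\int_{s_*}^\infty2|w|\,ds\le\pi/24$. On $[0,s_*]$, the quantity $|2w\mp\dot\varphi|$ is bounded independently of $\eta$ and $k$, while $|z|\ge\eta\min\Phi$. For large $\eta$, the last term of (13) therefore keeps $|\delta_\pm|\le\pi/24$ there.

Beyond $s_*$, the angle $\varphi$ decreases by at most $\pi/2$, and the last term pushes $\delta_\pm$ toward zero. Hence, for all $s$,

$$-\frac{\pi}{12}\le\pm\delta_\pm\le\frac{7\pi}{12}.\tag{14}$$

Moreover, $\int_0^\infty|2w\mp\dot\varphi|\,ds\le I$ with $I$ independent of $\eta$ and $k$. Integrating the equation for $|\delta_\pm|$ gives $2\int|z||\sin\delta_\pm|\,ds\le I$. In the range (14) we have $1-\cos\delta\le2|\sin\delta|$, so

$$\varrho_\pm(s)\ge\int_0^s|z|\,ds-I.\tag{15}$$

The polar representation remains valid throughout. Indeed, $\varrho_\pm$ increases on $[0,s_*]$, and (15) keeps it positive afterwards when $\eta$ is large.

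By (14), $|\arg(R_+R_-)|\le2\pi/3$, so $|1+R_+R_-|^2\ge3/4$. By (15), $1-|R_+R_-|^2\le8e^{2I-2S}$ at infinity. This proves the first bound in (11).

The triangle inequality gives $S\ge\sqrt{\eta^2\ell^2+k^2L^2}$. Therefore

$$\int e^{-2S}dk\le\frac{2\eta\ell}{L}K_1(2\eta\ell)=O\big(\sqrt\eta\,e^{-2\eta\ell}\big),$$

where $K_1$ is the modified Bessel function. This completes (11), and (12) follows. ∎

The first bound in (10) is an equality at $q=k=\omega=0$. It also shows that the spectral weight never vanishes exactly at $T>0$.

### B. The critical doping

**Theorem 2.**

*(a) Every source-free solution with $\Phi\not\equiv0$, with or without nodes, satisfies $\rho^T(M+\frac1{12})\rho>0$.*

*(b) Every hairy brane satisfies $\mu^T(M+\frac1{12})\mu>0$.*

*(c) Every direction of $\mu$ satisfying this inequality is realized by a hairy brane.*

*For the couplings of [7] and $\chi\ge0$, a hairy brane therefore exists at some temperature if and only if $61+24\chi-11\chi^2>0$, that is,*

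$$\chi<\chi_c=\frac{12+\sqrt{815}}{11}\approx3.686.\tag{16}$$

The proof rests on a lower bound for $K$ that survives backreaction. We first describe the scalar profile.

Take a source-free solution with $\Phi\not\equiv0$. By uniqueness $\Phi_h\ne0$, and we choose $\Phi_h>0$. Put $c=\sqrt{3/2}$. Since $\Phi=O(r^{-2})$ decays faster than $e^{-cs}$, the function $\dot\Phi+c\Phi$ has a first zero $s_1$. On $[0,s_1]$ we have $\Phi>0$.

Let $s_0<s_1$ be the infimum of the points where $\dot\Phi<0$. At a point where a decrease of $\Phi>0$ begins, $m_{\rm eff}^2\le0$. During the decrease, $2r^4m_{\rm eff}^2=W'-4r^4$ decreases strictly, so $v\dot\Phi$ keeps decreasing. Thus $\Phi$ is nondecreasing on $[0,s_0]$, and then decreases until its first zero, or forever.

If $s_0>0$, then $m_{\rm eff}^2(0)\ge0$. In that case $W'>0$, and hence $m_{\rm eff}^2>-2$, throughout $[0,s_0]$.

Define

$$j=\tfrac14\max(\dot y,0),\qquad H=K+j,\qquad E_0=E-y-\tau,\qquad E_+=\max(E_0,0)\le E.$$

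**Lemma.** *On $(0,s_1]$,*

$$3\sqrt6\,H+E_+>21,\qquad 4H+E_+>\frac{23}{2}.\tag{17}$$

*Proof.* Equation (6) reads $\dot K=9-E_0-K^2+2y-\tau$. On $(0,s_0)$, (5) gives $dj/ds\ge\tau-Kj-y$. On $[s_0,s_1]$ we have $j=0$ and $\tau\le3y/4$. In both cases

$$\dot H\ge9-E_0-H^2+Hj+y.\tag{18}$$

Differentiating $E_0$ and using (5) gives

$$\dot E_0=-4b(E_0+y)+2a\tau\ge-4b(E_0+y).\tag{19}$$

Both inequalities (17) hold near the horizon, where $K\to\infty$. At a first point of equality, the left derivative of the left side would be nonpositive. We show that it is positive.

Suppose $3\sqrt6H+E_+=21$. Then $H<3$, and $b<1$ by (7). If $E_0\le0$, (18) gives $\dot H>0$.

If $E_0\ge0$, put $\kappa=H-\sqrt6$. By (4),

$$3\sqrt6\,\kappa=3-E_0=b(2H-3b-2j),$$

so $0<\kappa<b$ and $9-E_0-H^2=\kappa(\sqrt6-\kappa)$. Equations (18) and (19) now give

$$\begin{aligned}3\sqrt6\dot H+\dot E_0&\ge b\big[(2H-3b-2j)(\sqrt6-\kappa+4b)-12\big]+3\sqrt6Hj+(3\sqrt6-4b)y\\&=b\big[b(5H-12b)+2\kappa(3b-\kappa)\big]+j\big[3\sqrt6H-2b(\sqrt6-\kappa+4b)\big]+(3\sqrt6-4b)y.\end{aligned}$$

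In the last line, the first bracket is positive because $H>3b$. The second is positive because $3\sqrt6H>18>2(\sqrt6+4)$. At $E_0=0$ both computations apply. This proves the first inequality.

Now suppose $4H+E_+=23/2$. Again $b<1$, and the first inequality forces $E_+<1/5$. Then (18) and (19) give $\dot H>\frac12+y$ and $\dot E_0>-\frac45-4y$. Both $4\dot H$ and $4\dot H+\dot E_0$ are positive, which proves the second inequality. ∎

*Proof of Theorem 2.* Put $g(y)=W'-W/12$. Equation (5) gives the identity

$$\frac{d}{ds}\Big[v\Phi(\dot\Phi+c\Phi)\Big]=v\Big[(\dot\Phi+c\Phi)^2+\frac{3\sqrt6K+E-21}{6}\,\Phi^2+\frac{yg}{r^4}\Big].\tag{20}$$

(a) At $s_1$ the left side is nonpositive and $j=0$. The Lemma then forces $g(y(s_1))<0$. Since $W'/W$ is nondecreasing,

$$g(y)<0\quad\text{for }0\le y\le y(s_1).\tag{21}$$

At $y=0$ this is the claim.

(b) The Lemma gives $(3\sqrt6K+E-21)/6>-cj$. Since $\Phi^2<16$,

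$$cj\Phi^2\le4c\max(\Phi\dot\Phi,0)\le(\dot\Phi+c\Phi)^2.$$

The first two terms on the right of (20) therefore have a positive sum. Integrate over $[0,s_1]$, where both boundary terms vanish, to get $\int_0^{s_1}yg\,d\sigma<0$. On a hairy brane $y$ decreases beyond $s_1$, so (21) gives

$$\int_0^\infty yg\,d\sigma<0.\tag{22}$$

To pass to chemical potentials, set $f_\pm=|\rho_\pm|/(1+\lambda_\pm y)$ and $p_\pm=|\lambda_\pm+\frac1{12}|^{1/2}$. Direct substitution gives

$$yg=PD+\frac{y^2}{144}(f_+^2+f_-^2),$$

$$P=y\Big(1+\frac y{12}\Big)(p_-f_-+p_+f_+),\qquad D=p_-f_--p_+f_+.$$

Both $P>0$ and $D$ are nondecreasing functions of $y$, and $d\sigma$ has finite mass. Chebyshev's integral inequality and (22) give

$$\int P\,d\sigma\int D\,d\sigma\le\int d\sigma\int PD\,d\sigma<0.$$

By (2), $\int D\,d\sigma=p_-|\mu_-|-p_+|\mu_+|$. Its negativity is the claim.

(c) This is a local bifurcation argument of the kind used in [14]. Set $r_h=1$ and $u=1/r$. The Reissner–Nordström (RN) brane has $\mu=\rho$ and blackening factor

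$$h=1-(1+E_h)u^3+E_hu^4,\qquad E_h=|\rho|^2/4<3.$$

Put $\bar\alpha=\rho^TM\rho/|\rho|^2$ and $\Phi=u\psi$, with $\psi(0)=0$. The linearized scalar equation has the quadratic form

$$Q_{E_h}[\psi]=\int_0^1\Big\{h\psi'^2+\big[(1+E_h)u-2(1+\bar\alpha)E_hu^2\big]\psi^2\Big\}du.$$

This form is affine in $E_h$, and $Q_0>0$. Near $u=1$, the integrand of $Q_3$ behaves as $6(1-u)^2\psi'^2-(2+6\bar\alpha)\psi^2$. Hardy's constant $1/4$ is sharp, so $Q_3$ takes negative values when $\bar\alpha>-1/12$.

The lowest eigenvalue is concave in $E_h$. It therefore vanishes at exactly one value $E_c\in(0,3)$, with a positive zero mode $\psi$. Normalize $\psi(1)=1$. Green's identity gives

$$\psi'(0)\,\frac{\partial F}{\partial E_h}=\frac{\partial Q_{E_h}}{\partial E_h}[\psi]=-\frac{Q_0[\psi]}{E_c}\ne0.\tag{23}$$

Since $\mu=\rho$ at $\Phi_h=0$, the implicit function theorem solves $F=0$ for small $\Phi_h$, with the direction of $\mu$ held fixed. These solutions have no nodes. Positivity persists on bounded intervals by continuity, and at large $s$ a source-free solution has $\dot\Phi/\Phi$ close to $-2$. ∎

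For $\chi\ge\chi_c$, the only background without nodes is thus the RN brane. On it the spectrum does not depend on $\eta$.

### C. Doping dependence at low temperature

We now use the couplings of [7] and units in which $\rho=(1,x)$. The eigenvector for $\lambda_+$ is $(1,x_0)$, with $x_0=\sqrt{10}-3$.

An $AdS_2\times\mathbb R^2$ solution with constant nonzero scalar, as in [16], requires $W=4r^4(3+y)$ and $W'=4r^4$. Eliminating $r$ gives

$$\Big(\frac{x-x_0}{1+xx_0}\Big)^2=\Big(\frac{1-|\lambda_-|y}{1+\lambda_+y}\Big)^2\,\frac{\lambda_+(3+2y)+1}{|\lambda_-|(3+2y)-1}.\tag{24}$$

Both factors on the right decrease strictly on $0\le y<1/|\lambda_-|$. Their product falls from a value above $6$ to $0$. For $0\le x<\chi_c$ and $x\ne x_0$, the left side lies in $(0,5)$. Hence there is a unique root $y_*(x)$. Define

$$\Lambda(x)=\sqrt{\frac{y_*}{3+y_*}}.\tag{25}$$

By (24), $\Lambda$ increases strictly on $[0,x_0)$ and decreases strictly on $(x_0,\chi_c)$. Some values of (25) are:

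| $x$ | $0$ | $\to x_0$ | $0.4$ | $1$ | $2$ | $\to\chi_c$ |
|---|---|---|---|---|---|---|
| $\Lambda$ | 0.413 | 0.472 | 0.395 | 0.286 | 0.191 | 0.091 |

The next theorem shows that cold hairy branes exist and that this throat controls all of them.

**Theorem 3.** *Let $0\le x<\chi_c$ and $x\ne x_0$. Let $T_c(x)$ be the temperature of the RN brane with $E_h=E_c$. Hairy branes with this $x$ exist at every $0<T<T_c(x)$. Uniformly over all of them, $\ell/\ln(1/T)\to\Lambda(x)$ as $T\to0$. Hence, for every $q$,*

$$\lim_{T\to0}\;\lim_{\epsilon\to0}\;\eta_c\,\frac{\ln(1/T)}{\ln(1/\epsilon)}=\frac{1}{2\Lambda(x)}.\tag{26}$$

*Proof.* Constants $C$ depend only on $x$. Note that $y<1/|\lambda_-|<1$. Since $\rho_-\ne0$, both $W$ and $W'/W$ diverge as $y\to1/|\lambda_-|$.

*Step 1: uniform bounds.* At the horizon, (4) gives $E\le4$. Since $W\ge1/C$, we get $r_h\ge1/C$.

At $s_1$ we have $g<0$, so $W$ and $|W'|$ are bounded there. Equation (20) and the second inequality of the Lemma give, at $s_1$,

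$$c\Big(\frac{23}{8}-\frac E4\Big)<cK\le\frac72-\frac{W'}{2r^4}.$$

Since $23c/8>7/2$, it follows that $r(s_1)\le C$.

The maximum of $y$ is at $s_0$, where $\tau=0$ and hence $E\le4$. Thus $W(y(s_0))\le C$, and $y$ stays a fixed distance below $1/|\lambda_-|$. Everywhere, therefore,

$$E+|m_{\rm eff}^2+2|\le C/r^4.\tag{27}$$

From $\dot K\le12-K^2$ we get $K\le4$ for $s\ge1$. Then (7) and (4) bound $b$ and $\dot\Phi$ there.

On $[0,1]$ we have $\dot b\le4$, so $r(1)\le C$. Also $v$ is increasing, $|\ddot v|\le Cv$, $v(0)=0$ and $\dot v(0)=2\pi Tr_h^2$. Hence $T/C\le n(1)/r(1)\le CT$, which gives

$$\ln(1/T)=\int_1^\infty(a-b)\,ds+O(1).\tag{28}$$

*Step 2: the outer region.* Fix $R$ above the bounds on $r(1)$ and $r(s_1)$. By (27) we can take it so large that $E\le1$ and $m_{\rm eff}^2\le-1$ for $r\ge R$. Let $r(s_R)=R$.

For $s\ge s_R$, (4) gives $b\ge1/4$. Thus $K>3/4$ and $\int_{s_R}^\infty E\,ds\le C$. In this region we also have $\dot\Phi<0$, and

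$$K(a-b)=2E-(\dot a-\dot b),\qquad \Phi\le-\ddot\Phi-4\dot\Phi.$$

Integration gives

$$\int_{s_R}^\infty(a-b)\,ds+\int_{s_R}^\infty\Phi\,ds\le C.\tag{29}$$

*Step 3: the throat.* On $[1,s_R]$, the vector $(\Phi,\dot\Phi,r,b,K)$ obeys a smooth autonomous system and stays in a fixed compact set. Moreover, $\int_1^{s_R}b\,ds\le C$.

Put $\Phi_*=\sqrt{2y_*}$ and $K_*=\sqrt{6+2y_*}$. We claim that for each $\theta>0$ there is an $N$, independent of the brane, with the following property. If $[s-N,s+N]\subset[1,s_R]$ and $\int_{s-N}^{s+N}b<1/N$, then at $s$

$$|\Phi-\Phi_*|+|a-b-K_*|<\theta.\tag{30}$$

Suppose not. Translates of counterexamples with $N\to\infty$ then have a subsequence converging to a bounded solution on $\mathbb R$ with $b\equiv0$.

By (6) and (4), the limit has constant $\Phi$ and $E=3+y$. It also obeys $\dot K=6+2y-K^2$. The only bounded nonnegative solution of this equation on $\mathbb R$ is $K=\sqrt{6+2y}$. Finally, (5) gives $m_{\rm eff}^2\Phi=0$. There are two cases.

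- If $\Phi\ne0$, then (24) holds and $y=y_*$. This contradicts the failure of (30).
- If $\Phi=0$, then $K=\sqrt6$ and $m_{\rm eff}^2=-2-6\bar\alpha<-3/2$, because $x<\chi_c$. Rescale each scalar profile so that $(\Phi,\dot\Phi)$ has unit length at the center of its interval. A subsequence converges to a nonzero, nonnegative solution of $\ddot\psi+\sqrt6\,\dot\psi=m_{\rm eff}^2\psi$ on $\mathbb R$. This is impossible, since every nonzero solution oscillates.

This proves the claim. By Fubini's theorem and the bound on $\int b\,ds$, the set in $[1,s_R]$ where (30) fails has measure at most $2N+2CN^2$. Together with (28) and (29), this gives

$$|\ell-\Phi_*s_R|+|\ln(1/T)-K_*s_R|\le\theta s_R+C_\theta.\tag{31}$$

Thus $s_R\to\infty$ exactly when $T\to0$, and then $\ell/\ln(1/T)\to\Phi_*/K_*=\Lambda$. Theorem 1 now gives (26).

*Step 4: existence.* We use the idea of analytic global bifurcation [17]. At fixed $\rho$, let $\Gamma$ be the component of $\{F=0,\ \Phi_h\ge0\}\subset\mathcal O$ that contains the RN brane with $E_h=E_c$.

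Positivity of $\Phi/\Phi_h$ is an open condition on $\Gamma$, as in Theorem 2(c). It is also closed, since a nontrivial solution of (5) has no double zero. Every point of $\Gamma$ with $\Phi_h>0$ is therefore a hairy brane. Only one point has $\Phi_h=0$, because only $E_c$ has a positive zero mode. By (23), exactly one arc of $\Gamma$ ends there.

Suppose $T$ has a positive lower bound on $\Gamma$. Then (31) bounds $s_R$, and Step 1 confines the horizon data to a compact set. A limit of such data gives a solution obeying the estimates of Steps 1 and 2. It has $r\to\infty$ and $\Phi\to0$, so by (3), (5) and (6) it reaches the $AdS_4$ fixed point. The limit thus belongs to $\Gamma$, and $\Gamma$ is compact.

Then $\Gamma$ is a finite graph. An even number of half-branches meet at each point of a real-analytic plane curve [18]. So this graph has exactly one vertex of odd degree, the RN endpoint, which is impossible.

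Hence $\inf_\Gamma T=0$. By connectedness, every temperature in $(0,T_c)$ occurs. ∎

**Corollary.** *Let $x_0<x_1<x_2<\chi_c$. At any sufficiently low common temperature, $\eta_c(x_1)<\eta_c(x_2)$ for all sufficiently small $\epsilon$. For $0\le x_1<x_2<x_0$ the inequality is reversed.*

Equation (2) shows that $\mu_\pm$ has the sign of $\rho_\pm$, and that hair increases $|\mu_-/\mu_+|$ relative to $|\rho_-/\rho_+|$. A hairy brane with $\chi>x_0$ therefore has $x_0<x<\chi$. The dopings $0.4\le\chi\le2$ tabulated in [7] all lie on the side where doping hinders the gap.

## IV. Conclusion and discussion

The competition observed in [7] is governed by the tunnelling integral $\ell=\int\Phi\,ds$. At leading order, the fermion charge drops out, and the gauge fields matter only through their effect on $\ell$.

Doping rotates the charge vector relative to the eigenvectors of $M$. At low temperature, $\eta_c$ first falls as $x$ approaches $\sqrt{10}-3$. It then rises by a factor of about five as $x$ approaches $\chi_c$. From $\chi_c$ onward, in either definition of doping, there is no nodeless hair and the Yukawa coupling has no effect.

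The results have different ranges of validity. Theorem 2 and the lower bounds of Theorem 1 hold at every positive temperature, with no limit taken. The monotonicity is proved for the density ratio $x$, at low temperature and small threshold. We have not proved monotonicity in $\chi$ at the particular temperature and threshold used in [7]. Hair with nodes is excluded for $x\ge\chi_c$, whereas the statement in $\chi$ concerns nodeless hair. The low-temperature behavior at exactly $x=x_0$, and the extension to massive bulk fermions, remain open.
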